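# Polylogarithmic Approximations for Fair k-means, and Hardness in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider k-means clustering under fairness constraints that must hold exactly. For pairwise fairness with an integer ratio and any number of colors, we give a deterministic polynomial-time O(log² k)-approximation. The best previous bound was O(k log k). The ratio improves to O(log k) when every cluster has to reproduce the color proportions of the input, and also for k-means with uniform capacities. This matches the known bounds for k-median.

We also show that low dimension does not yield an approximation scheme. In ℝ³, fair k-means with two equally frequent colors is NP-hard to approximate within 1.21, and capacitated k-means within any factor below 1+1/e.

## 1 Introduction

> *[…] improving it requires an argument that charges the transported mass rather than the worst distorted pair.*
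> (Vakilian [V26], on the O(k log k) bound for fair k-means)

In the model of Chierichetti et al. [CKLV17], a color encodes a sensitive attribute, and each cluster must contain the colors in acceptable proportions. Schmidt, Schwiegelshohn and Sohler [SSS18] brought this model to k-means. Their coresets work for many colors, but their approximation algorithms need two colors of equal frequency. They pointed out that the general case lacked true approximations, and they linked this gap to capacitated clustering.

For k-median, tree embeddings have since given O(log k)-approximations [DMV22, V26]. Squared distances do not form a metric, and replacing them by one can lose a factor of order k. For this reason, the best ratio known for pairwise fair k-means is O(k log k) [V26].

**Question 1.** *Can fair k-means with many colors be approximated within a polylogarithmic factor in polynomial time, with no violation of fairness?*

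**Our contribution.** We answer this question for a family of constraints that includes exact fairness, pairwise fairness with an integer ratio, and uniform bounds on the cluster sizes.

- We give an O(log² k)-approximation for the whole family (Theorem 7). The ratio does not depend on the number of colors, their proportions or the dimension, and the running time is polynomial in all of them.
- For exact fairness and for uniform capacities, we obtain O(log k). Moreover, exactly fair k-*means* reduces to capacitated k-*median* with constant loss (Corollary 11).
- We show that fair and capacitated k-means have no PTAS in ℝ³ unless P = NP (Theorem 12). Unconstrained k-means has a PTAS in every fixed dimension [CKM19, FRS19].

Both directions use the same effect: a surplus travels cheaply along a chain of clusters if each one hands some of its own points to the next. We do not obtain a constant factor. Arbitrary intervals of color fractions, non-integer ratios and non-uniform capacities lie outside our family.

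**Additional related work.** Constant factors are known if fairness may be violated additively [BCFN19, BGK+19], if all colors are equally frequent and must stay so [BFLS20], or in time exponential in k [BFS21]. For uniform capacitated k-means, Cheng, Mo and Ding [CMD26] obtain ratio O(1+log²(1/ε)) with (1+ε)k centers. An O(log² k) bound for capacitated k-means is stated in [GT25].

Cohen-Addad [C20] states quasi-polynomial approximation schemes for capacitated k-median and k-means in doubling metrics. Theorem 12 rules out the k-means scheme unless NP has randomized quasi-polynomial algorithms. It does not affect the k-median results.

The closest work is [V26]. From it we take the description of a cluster by one integer, the resulting lower bound on a hierarchy, and the use of squared distances as edge lengths. Our relaxation adapts Li's rectangle inequalities and his use of the ellipsoid method [L15]. We also use filtering [CGTS02], dependent rounding with pairs [CL12], and region growing as in [B04, FRT04]. Lemma 5 is in the spirit of Peyre's bound on quadratic transport [P18]. The dense curves in Section 4 follow an idea of Andoni, Naor and Neiman [ANN18].

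### 1.1 Preliminaries

The input is a multiset P of n points in ℝ^d with integer coordinates, partitioned into color classes P₁,…,P_ℓ. We write len(u,v) = ‖u−v‖². The cost of a clustering is the sum of len(p,c) over all points p and their centers c. We assume k ≥ 2 and that a feasible clustering exists. OPT denotes the optimal cost.

For a vector μ on a finite set, μ(A) is the sum of its entries on A. We write s⁺ = max(s,0). For nonnegative vectors μ, ν of equal total mass, W(μ,ν) is the minimum cost of a transport plan from μ to ν with unit costs len. The function √W is a metric. The *linear cost* of a flow is the sum, over all edges, of the amount of flow times len.

The incidence matrix of two laminar families is totally unimodular [S03, Theorem 41.11]. With Carathéodory's theorem, this gives the following.

**Proposition 2.** *Let 𝓛 and 𝓜 be laminar families on H, where 𝓛 contains H and all singletons. Let y ≥ 0 be rational. In polynomial time we can list a distribution over integer vectors t ≥ 0 such that E[t] = y and t(A) ∈ {⌊y(A)⌋, ⌈y(A)⌉} for all A ∈ 𝓛 ∪ 𝓜.*

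**Fair clustering.** We ask that each cluster be a union of fairlets, where a fairlet has between a_j and b_j points of color j.

**Definition 3.** Let m and 0 ≤ a_j ≤ b_j be integers with b_j ≥ 1. A partition of P into C₁,…,C_k, with empty clusters allowed, is *(a,b,m)-fair* if there are integers t_i ≥ 0 with Σ t_i ≤ m and

$$a_j t_i\le |C_i\cap P_j|\le b_j t_i\qquad\text{for all } i,j.$$

This covers the following problems.

- *Exact fairness*, called (1,1)-fairness in [SSS18]: every cluster has the color proportions of P. Take a_j = b_j = |P_j|/gcd(|P₁|,…,|P_ℓ|) and m = n.
- *Pairwise fairness* with integer ratio τ: within a cluster, no color is more than τ times as frequent as another. Take a_j = 1, b_j = τ and m = n. For two colors, this is balance 1/τ in the sense of [CKLV17].
- *Cluster sizes in [L,U]*: take ℓ = 1, a₁ = L, b₁ = U and m = k, and split C_i into t_i clusters. The case L = 0 is *capacitated k-means*.

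## 2 Relays and how to use them

Suppose that the locations 0,1,…,q on a line each hold one unit of mass, and that one extra unit has to get from 0 to q. Moving it directly costs q². Shifting every unit by one step has the same effect and costs only q, which is the linear cost. However, sending κ ≤ q units along this line costs about κ²q. Linear costs are therefore reliable only if no location forwards much more than it holds.

A *route* is a weighted sequence (u₀,…,u_s) of points in a finite set H. Its *stops* are u₁,…,u_{s−1}, and its length is Σ len(u_{i−1},u_i). The linear cost of a family of routes is the sum of weight times length. The *load* of u is the total weight stopping at u, counted with multiplicity.

A family *carries* μ to ν if at most μ(u) weight starts at each u, and moving all weights from the first to the last entries of their routes turns μ into ν. We first let an auxiliary mass c do the forwarding.

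**Lemma 4.** *Suppose routes of linear cost λ carry μ to ν, and every u has load at most κc(u), where κ ≥ 1. Then there is a plan from μ+c to ν+c of cost at most 2κλ. It moves mass only between entries of a common route. If all routes have at most s steps, the moved mass is at most s times their total weight.*

*Proof.* Cut every route at each stop independently with probability 1/κ. Ship the weight of each piece directly from its first to its last entry, and take expectations. The cuts at u add equal amounts, at most c(u), to the mass entering and leaving u. Leaving all other mass in place thus gives a plan from μ+c to ν+c.

If the steps of a route have Euclidean lengths d_i, its expected cost per unit of weight is at most

$$\sum_{i,i'}d_id_{i'}(1-1/\kappa)^{|i-i'|}\le 2\kappa\sum_i d_i^2 .$$

The remaining claims hold by construction. ∎

The auxiliary mass does not have to exist. It suffices to have room for it at the end.

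**Lemma 5.** *Let μ, ν, c ≥ 0 with μ(H) = ν(H). There is ν′ ≤ max(ν,c) of the same total mass such that W(μ,ν′) ≤ 10·W(μ+c,ν+c). In particular, ν′ = ν if ν ≥ c.*

*Proof.* View an optimal plan from μ+c to ν+c as a Markov kernel. Put q(v) = min{1/2, c(v)/(ν(v)+c(v))}, with q(v) = 0 if c(v) = 0. Start particles according to μ. Each particle takes a step of the kernel. After every arrival at a point v, it takes a further step with probability q(v), and otherwise it stays there. Let ν′ be the final mass.

By induction on the number of steps, the total departures are at most μ+c. Indeed, such departures cause arrivals of at most ν+c, of which at most q(ν+c) ≤ c depart again. Therefore ν′ ≤ (1−q)(ν+c) ≤ max(ν,c). Also, the squared lengths of all steps have total expectation at most W(μ+c,ν+c).

For a step of Euclidean length δ, let G be one plus the number of later steps of the same particle. Given the past and this step, G is dominated by a geometric variable with parameter 1/2, so E[G²] ≤ 6. By Cauchy–Schwarz, the squared displacement of a particle is at most (π²/6)·Σ G²δ². Taking expectations gives a factor π² < 10. ∎

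If we are free to change an integer vector, we can make all loads small by reducing a flow modulo one.

**Lemma 6.** *Let t ≥ 0 be integral, let z ≥ 0 be rational, and suppose z ≥ 1/4 on a set O ⊆ H. Suppose that z−t is the net supply of a flow of linear cost λ, all of whose edges have an end in O. Then we can compute an integral t′ ≥ 0 with t′(H) = t(H) and W(z,t′) = O(λ).*

*Proof.* Cancel cycles, without increasing the cost, until the flow is supported on a forest. Root each tree. The z-mass of each tree is an integer. The edge above a subtree A carries |z(A)−t(A)|, which is at least dist(z(A),ℤ).

Round z to t′ by Proposition 2, using the subtrees, the singletons and H. If z(A) has fractional part σ, then

$$E|z(A)-t'(A)|=2\sigma(1-\sigma)\le 2\operatorname{dist}(z(A),\mathbb Z).$$

So for one of the listed t′, the flow from t′ to z in the forest has linear cost at most 2λ. This flow is at most 1 on each edge.

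Decompose it into paths from vertices with t′ > z to vertices with t′ < z. From the interior of each path, delete the vertex closest to the root and all vertices outside O. At most three consecutive vertices disappear, so the length grows by a factor of at most 4. Every remaining stop lies in O, and the path uses the edge from this stop to its parent. Hence all loads are at most 1.

Apply Lemmas 4 and 5 with μ = t′, ν = z, and c equal to 1/4 on O and 0 elsewhere. ∎

## 3 Approximation algorithms for fair k-means

**Theorem 7.** *There is a deterministic polynomial-time algorithm that computes*

*(a) an O(log² k)-approximation for (a,b,m)-fair k-means;*

*(b) an O(log k)-approximation for exactly fair k-means and for capacitated k-means.*

The main task is to choose the integers t_i. Once they and the centers are fixed, an optimal assignment is one minimum cost flow per color.

> **Algorithm 1: Rounding a candidate LP solution**
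> 1. Gather the solution at hubs, each with at least half a fairlet.
> 2. Build a hierarchy on the hubs. If one of its parts violates inequality (1) below, report the violation and stop.
> 3. Round the numbers of fairlets along the hierarchy.
> 4. In case (b), round a second time with Lemma 6.
> 5. Compute an optimal fair assignment to the hubs.

### 3.1 The relaxation and its hubs

Compute a constant-factor solution F ⊆ P for unconstrained k-means by local search [KMN+04]. Move each center c of an optimal fair solution to its closest point in F. A point p assigned to c then travels at most 2‖p−c‖ + dist(p,F). Clusters at the same center can be merged by adding their t_i. So the best fair solution with centers in F has integer cost Z* = O(OPT).

For a guess Z, we use nonnegative variables x_{pv} and w_v, where p ∈ P and v ∈ F. We write x(J,B) for the sum of x over J×B. The basic constraints are

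$$x(p,F)=1,\qquad x_{pv}\le w_v,\qquad w(F)\le m,$$

$$a_jw_v\le x(P_j,v)\le b_jw_v,\qquad \sum_{p,v} x_{pv}\operatorname{len}(p,v)\le Z.$$

Let D_j(N,s) = max{0, N−b_j s, a_j s−N} be the distance from N to [a_j s, b_j s]. Let D̂_j(N,·) be its linear interpolation between integer values of s. For every color j, all J ⊆ P_j and all B ⊆ F, we add

$$x(J,F\setminus B)+x(P_j\setminus J,B)\ \ge\ \hat D_j(|J|,w(B)).\tag{1}$$

Integral solutions satisfy (1), because the left side is at least the absolute difference of |J| and x(P_j,B). Since D̂_j is convex in s, (1) is a conjunction of linear inequalities.

We test (1) for only polynomially many triples (j,J,B), and we round whenever these tests and the basic constraints hold. The ellipsoid method therefore either reaches a point that we round, or proves that Z < Z*. Binary search yields a rounded point with Z ≤ Z*.

Fix (x,w) satisfying the basic constraints, and put ρ_p = (2Σ_v x_{pv} len(p,v))^{1/2}. By Markov's inequality, the centers within distance ρ_p of p have total w-value at least 1/2. Scan the points by nondecreasing ρ_p. Make p a *hub* unless an earlier hub is within distance 2ρ_p. Let H be the set of hubs, and let h map every point and center to a closest hub. For u ∈ H, define

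$$y(u)=\sum_{v:\,h(v)=u}w_v,\qquad f_j(u)=\sum_{v:\,h(v)=u}x(P_j,v).$$

Every center within distance ρ_u of a hub u is mapped to u. Thus y ≥ 1/2 and |H| ≤ k. We also have a_j y ≤ f_j ≤ b_j y.

Furthermore, ‖p−h(p)‖ ≤ 2ρ_p and ‖p−h(v)‖ ≤ 2‖p−v‖ + 2ρ_p. So the points can be fractionally assigned to the hubs, with totals f_j, at cost O(Z).

For distinct hubs u and u′, let g(u,u′) be the sum of all x_{pv} with {h(p),h(v)} = {u,u′}. The same bounds give Σ g·len = O(Z). We write g(δS) for the g-weight of the edges leaving S ⊆ H.

### 3.2 A hierarchy with connected parts

To control loads, we need the short paths of each part to stay inside that part.

**Lemma 8.** *We can compute nested partitions 𝒫₀,…,𝒫_I of H, running from singletons to {H}, and numbers r_i = 2^i r₀, with the following properties. Every S ∈ 𝒫_i has a rooted tree T_S on vertex set S whose root paths have length at most r_i with respect to len. Moreover,*

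$$\sum_{i<I}\ \sum_{S\in\mathcal P_i}r_i\,g(\delta S)=O(Z\log k).$$

*Proof.* Choose r₀ below the smallest edge length and r_I above the largest. Let Γ = Σ g·len. Give each edge volume g·len and each vertex volume Γ/k. (If Γ = 0, use vertex volume 1. The bound is then trivial.) Let vol(A) be the volume of the vertices and edges inside A.

To split Q ∈ 𝒫_{i+1}, repeatedly cut a ball out of the remaining set R ⊆ Q. Distances are shortest-path lengths within R. Choose the center whose ball of radius r_i/2 has the largest volume, and call this volume V₀.

Let B(s) be the ball of radius s around this center. Let cut(s) be the g-weight between B(s) and R∖B(s). Let V(s) be vol(B(s)) plus the volume of those portions of the cut edges that lie within radius s. The function V is nondecreasing, and its derivative is cut(s) except at finitely many points. On [r_i/2, r_i] it lies between V₀ and vol(Q). Integrating V′/V, we find a radius s in this interval with

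$$r_i\operatorname{cut}(s)\le 2\ln\frac{\operatorname{vol}(Q)}{V_0}\cdot\big(\operatorname{vol}(B(s))+\text{volume of the cut edges}\big).$$

Make S = B(s) a part, and let T_S be its shortest-path tree. Charge the right side to the vertices and edges that it counts.

An edge is charged only once as a cut edge, with a logarithm of at most ln(2k). Now consider a vertex u ∈ S, or an edge inside S with a fixed end u. Let S_i(u) be the part of 𝒫_i containing u, and let S_{−1}(u) = {u}. The set S_{i−1}(u) lies in a ball of radius r_i/2 in R. So the logarithm is at most ln(vol(S_{i+1}(u))/vol(S_{i−1}(u))). Over all levels, these terms sum to at most 2 ln(2k).

The total charge is thus O(Γ log k). An edge first cut at level i contributes at most 4r_i times its weight to the sum in the lemma, which completes the proof. ∎

For every part S and color j, we test (1) with J = {p ∈ P_j : h(p) ∈ S} and B = {v ∈ F : h(v) ∈ S}. Assume from now on that all tests succeed.

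### 3.3 Rounding

We use two laminar families. For each Q ∈ 𝒫_{i+1}, order its parts S₁,S₂,… in 𝒫_i by the position of their roots in a preorder traversal of T_Q. The family 𝓛 consists of all parts and all prefix unions S₁∪…∪S_s. Every member of 𝓛 with more than one hub is the disjoint union of two smaller members, its children.

The second family keeps enough hubs available as stops. If |H| = 1, it is empty. Otherwise, let R_u be the Euclidean distance from u to a nearest other hub, and order the hubs by nondecreasing R_u. For each hub v, list in this order the hubs u₁,u₂,… whose chosen nearest hub is v. Put π(u₁) = v and π(u_s) = u_{s−1} for s > 1. Then ‖u−π(u)‖ ≤ 2R_u, and every hub has at most two preimages under π.

Scan the hubs in order, and add {u,π(u)} to a matching 𝓜 whenever both are unmatched. For every u, one of u and π(u) then lies in a pair of diameter at most 2R_u.

Round y to t by Proposition 2. Note that t(H) ≤ m. Call u *open* if t(u) ≥ 1. Each pair has y-value at least 1 and therefore contains an open hub. This gives a map o from hubs to open hubs such that

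$$\|u-o(u)\|\le 4R_u,\qquad\text{and every hub has at most 6 preimages under } o.\tag{2}$$

For a part S, the integer t(S) is the floor or the ceiling of its mean. Hence E[D_j(|J|,t(S))] equals the right side of (1). The left side of (1) also bounds the difference between f_j(S) and |J|. Summing over the colors, we get

$$\sum_j E\big[D_j(f_j(S),t(S))\big]\le 2g(\delta S).$$

For S = H, this shows that a_j t(H) ≤ f_j(H) ≤ b_j t(H) always holds. By Lemma 8, we can fix one of the listed t with

$$\Phi:=\sum_j\sum_{i<I}\sum_{S\in\mathcal P_i}r_i\,D_j(f_j(S),t(S))=O(Z\log k).\tag{3}$$

### 3.4 Repairing the assignment

A hub may now have too many or too few points of a color. Sending every surplus to the nearest free room could push many units through one chain. We prevent this by allowing each set to offer only two units of room. The next lemma shows that this restriction creates no additional surplus.

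For e ∈ ℝ^H, call e(u)⁺ the *surplus* and (−e(u))⁺ the *room* of u. Put

$$\varphi(e)=\sum_{i<I}\sum_{S\in\mathcal P_i}r_i\,e(S)^+ .$$

A *transfer* matches some surplus at one hub to the same amount of room at another.

**Lemma 9.** *Suppose that e(H) ≤ 0 and e ≤ θ, where |θ(A)| ≤ 1 for all A ∈ 𝓛. Then we can match all surplus by transfers such that, for every A ∈ 𝓛,*

*(i) the transfers with exactly one end in A have total weight at most 2;*

*(ii) the transfers from surplus in A to room outside A have total weight at most e(A)⁺.*

*Proof.* Process 𝓛 bottom-up. At each set A, match as much of the remaining surplus and room in A as possible. Then discard unmatched room in A until at most two units are left.

Afterwards A holds only surplus or only room. Let β(A) be its signed balance. Then β({u}) = max{e(u),−2}, and β(A) = max{β(A′)+β(A″),−2} if A has children A′ and A″. We claim that

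$$\beta(A)\le\max\{e(A),\ \theta(A)-1\},$$

which also implies β(A) ≤ θ(A).

The value −2 satisfies the claim because θ(A) ≥ −1. This settles the singletons. If both children satisfy β ≤ e, their sum is at most e(A). Otherwise, one child satisfies β ≤ θ−1 and the other satisfies β ≤ θ, so the sum is at most θ(A)−1. This proves the claim.

It follows that −2 ≤ β(A) ≤ 1 and β(A)⁺ ≤ e(A)⁺. A transfer with exactly one end in A uses what was left in A, so (i) and (ii) hold. No surplus is left at H. ∎

A transfer has *level i* if its ends lie in different parts S, S′ ∈ 𝒫_i of the same Q ∈ 𝒫_{i+1}. Let ω_i be the total weight of level i. By (ii), Σ r_i ω_i ≤ φ(e).

**Lemma 10.** *The transfers of level i have routes of length O(r_i) with at most 3k steps. All their stops are open, and together they put load at most 36 on each hub.*

*Proof.* Walk from the first end to the root of T_S, then through T_Q to the root of T_{S′}, and then through T_{S′} to the other end. This walk has length at most 6r_i and at most 3k steps.

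By (i), an edge of T_S is used by weight at most 2. Now consider an edge of T_Q. The parts whose roots lie below it are consecutive in our order. A transfer using the edge therefore has exactly one end in one of two fixed prefix unions. So the edge is used by weight at most 4.

Replace every interior entry u of the walk by o(u). By (2), each step grows by a factor of at most 9 in Euclidean length. Then delete the interior entries that came from the top vertices of the three tree paths. This increases the length by a factor of at most 4.

Every remaining stop comes from a vertex whose parent edge the walk used. Each vertex thus accounts for weight at most 2+4, and (2) bounds the loads by 36. ∎

*Proof of Theorem 7(a).* Fix a color j. We first treat its upper and lower bounds separately.

- For the upper bounds, let μ = f_j/b_j, e = μ−t and θ = y−t. The routes carry μ to some ν ≤ t.
- For the lower bounds, we may assume a_j > 0. Let μ = f_j/a_j, e = t−μ and θ = t−y. The reversed routes carry μ to some ν ≥ t.

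In both cases we claim that

$$W(\mu+t,\nu+t)=O(\log k)\cdot\varphi(e).\tag{4}$$

Apply Lemma 4 with c = t and κ = 36 to one level after the other, and compose the plans. Let δ_i be the distance that a particle moves at level i. Integrating over all particles, we have ∫δ_i² = O(r_i ω_i). The particles with δ_i > 0 have mass at most 3kω_i. By Cauchy–Schwarz, every particle has δ_i² = O(k r_i).

Put δ̂_i = δ_i + (r_i/k)^{1/2} if δ_i > 0, and δ̂_i = 0 otherwise. Then ∫δ̂_i² = O(r_i ω_i) still holds.

Let i* be the highest level at which a particle moves. For a suitable K = 2log₂k + O(1), its moves at levels up to i*−K have total length at most (r_{i*}/k)^{1/2}. Its displacement is therefore at most the sum of δ̂_i over the K levels i*−K < i ≤ i*. So its squared displacement is at most K·Σ_i δ̂_i². Integrating proves (4).

Lemma 5 now removes the auxiliary mass. It gives ν′ ≤ t in the first case and ν′ = ν ≥ t in the second. Scale back by b_j or a_j, and compose with the assignment from Section 3.1. We obtain fractional assignments x^up and x^lo of P_j to H that satisfy the upper and the lower bounds, respectively. Summed over all colors, they cost O(Z + Φ log k).

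It remains to combine them, which is a standard exchange argument. Decompose x^lo − x^up into cycles and alternating paths. Each path shifts mass from a hub that has more in x^up to a hub that has more in x^lo. Start from x^up. For every hub below its lower bound, apply just enough of the paths ending there to reach that bound. A hub that loses mass keeps at least its total in x^lo. So all bounds hold, and the result is entrywise at most x^up + x^lo.

The bounds are integers, so a minimum cost flow finds an integral assignment that is no more expensive. By (3), the total cost is O(Z log² k). ∎

### 3.5 Exact fairness and capacities

The second logarithm appeared because one hub can be a stop at many levels. Lemma 6 avoids this loss, but it needs mass at the stops. We provide this mass by reserving part of each nearly empty hub.

*Proof of Theorem 7(b).* In both problems there is a single vector f ≤ y with f_j = b_j f for all j. Put e = f−t and b = Σ b_j, so that b·φ(e) ≤ Φ. It suffices to find an integral t′ ≥ 0 with t′(H) = t(H), and a vector ν ≤ t′ with W(f,ν) = O(φ(e)). For exact fairness we have f(H) = t(H), so ν = t′ and the lower bounds hold as well.

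Call an open hub u *thin* if f(u) < 1/4. Declare 1/4−f(u) of its room to be *reserve*, and all other room to be *ordinary*. Call a part *light* if it contains at most three thin hubs.

Apply Lemma 9 to e, with θ = y−t, and split the transfers so that each uses one kind of room. A transfer is *local* if it uses reserve and both its ends lie in a common light part.

Obtain f′ from f by raising the thin hubs to 1/4 and subtracting each local transfer at its surplus end. Then f′ ≥ 0, and f′ ≥ 1/4 on all open hubs. The local transfers carry f to a vector that is at most f′.

*The local transfers are cheap.* The maximal light parts are disjoint. Each contains local transfers of total weight at most 3/4. Their walks from Lemma 10 stay in that part and visit each hub at most three times. By (2), the local routes of all levels together have load O(1). Apply Lemmas 4 and 5 with c = 1/4 on the open hubs. This gives ν₁ ≤ f′ with W(f,ν₁) = O(φ(e)).

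*No further reserve is needed.* Let e′ = f′−t. We claim that e′(S)⁺ ≤ e(S)⁺ for every part S.

If S is not light, then y ≥ 1/2 on its thin hubs gives e′(S) ≤ y(S)−t(S)−1 ≤ 0. If S is light, then e′(S) is the surplus in S that is not matched locally, minus the ordinary room in S. Every non-local transfer starting in S either uses ordinary room in S or leaves S. So e′(S) ≤ e(S)⁺ by Lemma 9(ii).

In particular, e′(H) ≤ 0 and φ(e′) ≤ φ(e). Since e′ ≤ y−t, we can apply Lemmas 9 and 10 to e′. Let z be t plus the weight starting at each hub, minus the weight ending there, for these new transfers. Then z ≥ f′.

The new routes form a flow with net supply z−t and linear cost O(φ(e)). All their stops and final hubs are open. Lemma 6, with O the set of open hubs, yields t′ with W(z,t′) = O(φ(e)). As ν₁ ≤ z, a portion of this plan moves ν₁ to some ν ≤ t′.

The final cost is O(Z+Φ) = O(Z log k). ∎

For exact fairness, any algorithm for the linear cost can replace the hierarchy.

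**Corollary 11.** *An α-approximation for metric k-median with uniform soft capacities yields an O(α)-approximation for exactly fair k-means with any number of colors.*

*Proof.* Compute hubs from a cheapest solution of the basic constraints. Give H the shortest-path metric of len, and place a client at h(p) for every p ∈ P. Allow n/b facilities of capacity b = Σ b_j.

Mapping the best fair solution on F to the hubs shows that this instance has optimum O(OPT). Let t count the facilities opened by the algorithm. All of them are full. The bound Σ g·len = O(OPT) then shows that b(y−t) is the net supply of a flow of linear cost O(α·OPT). Apply Lemma 6 with z = y and O = H, and use the resulting plan for every color. ∎

## 4 Hardness in three dimensions

Along a dense curve of heavy clusters, relaying is almost free. In ℝ³, such curves can realize any set system.

**Theorem 12.** *In ℝ³, it is NP-hard to approximate exactly fair k-means with two equally frequent colors within 1.21. It is also NP-hard to approximate capacitated k-means in ℝ³ within any constant factor below 1+1/e.*

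*Proof.* Fix a small ε > 0. Given M sets over N elements and an integer q, it is NP-hard to distinguish the following cases [F98]:

- *Yes:* some q sets cover all elements.
- *No:* any q sets cover at most (1−1/e+ε)N elements.

By duplicating elements, we may assume that q ≤ εN.

*Construction.* For each set i ∈ {1,…,M}, take the *rail* {(s,4i,0) : 0 ≤ s ≤ 4N}. For each element j ∈ {1,…,N}, take a *comb*. It consists of the spine {(4j,s,5) : 0 ≤ s ≤ 4M} and a tooth {(4j,4i,s) : γ ≤ s ≤ 5} for each set i containing j.

For capacities, the *gap* γ is 1. For fairness, γ = 3/5, and we add a *root comb* at j = 0 with a tooth of gap 1 above every rail. We call rails and combs *pieces*. A comb is *adjacent* to a rail if it has a tooth above it, and then their distance is the gap. All other pairs of pieces have distance at least 4.

Choose η so that 1/η is a multiple of 5, η(8M+4N+10) ≤ ε, and 1/η is polynomially bounded. The *sites* are the points of the pieces that lie in ηℤ³. Let k be the number of sites plus q, and let U = 18N/η².

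- For capacities, put U points on each site and one extra point on each (4j,0,5). The capacity is U.
- For fairness, put U red and U blue points on each site. Add one red point on each (4j,0,5) with j ≥ 1, and N blue points on (0,0,5).

*Yes case.* Open a center at every site. We move a surplus point along a piece by assigning one point of each site on the way to the next site. Each step costs η², so these steps cost at most ε per element. No site forwards more than U points.

For capacities, open one more center on each rail of the cover. Every extra point is relayed across one gap to such a center. The total cost is at most (1+ε)N.

For fairness, open a center in the middle of the gap between the root comb and each rail of the cover. Relay each red surplus to a covering rail, paying 0.36 for the gap. Then assign a red point of the rail and a blue point of the root comb to the middle center, paying 0.5. This leaves a red surplus on the root comb, which we relay to (0,0,5). The total cost is at most (0.86+ε)N.

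*No case.* We may assume that the cost is below 2N. Then every site has a center within distance η/3. Select one such *site center* per site. These are distinct, so at most q other centers remain, and we call them *free*.

Call a piece *marked* if some free center is at distance less than 2 from it. At most q rails and at most q combs are marked. So at least (1−ε)N element combs are unmarked. At least (1/e−2ε)N of them are also adjacent to no marked rail, and we call these *uncovered*.

For capacities, form a directed multigraph on the pieces and the free centers. Every point assigned to a free center, or to a site center of another piece, gives an arc from its own piece to that center or piece. By the capacity bound, the outdegree of a piece exceeds its indegree by at least its number of extra points. Hence there are arc-disjoint paths from all N combs to free centers.

Every arc leaving an unmarked piece costs at least 1−2ε. The first arc from an uncovered comb either costs at least 4, or it enters an unmarked rail, which the path must leave again. The total cost is therefore at least (1+1/e−O(ε))N.

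For fairness, pair the red and blue points within each cluster. A pair that meets two pieces gives an arc from its red point's piece to its blue point's piece. The arc costs what these two points pay. Outdegree minus indegree is 1 at element combs and 0 at rails. So there are arc-disjoint paths from all element combs to the root comb.

An arc of cost below 2 joins adjacent pieces. Let γ′ be their gap. If the arc uses a site center, one of its two points is at distance at least γ′−ε from that center, so the arc costs at least γ′²−2ε. If it uses a free center, it costs at least γ′²/2, and both pieces are marked.

We ignore O(ε) terms. A path from an unmarked comb pays at least 0.36 for its first arc and 0.5 for its last, unless it has a single arc, which costs at least 2. Now take a path of cost below 2 from an uncovered comb. Its first two arcs use site centers. If the second arc reaches the root comb, the path costs at least 0.36+1 = 1.36. Otherwise it costs at least 0.36+0.36+0.18+0.5 = 1.4.

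The total cost is thus at least (0.86+0.5/e−O(ε))N. Since 1+0.5/(0.86e) > 1.213, the theorem follows. ∎

The capacitated bound also holds for a prescribed finite set of candidate centers. Take the sites together with one further point on each rail.
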